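# Repeated breakup and recreation of heavy flavored mesons in a hot medium: the complete sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy-light meson in a dense medium can be broken up and recreated many times. We sum all such histories, keeping the quantum evolution of each dipole and a finite antiquark pick-up rate. The sum conserves the number of heavy quarks and contains the two existing formulas of this scenario as special cases. For an oscillator potential we solve it exactly at high energy and prove that this solution bounds $R_{AA}$ from above at every energy. With fast recreation, color transparency spreads the last creation point uniformly in the *logarithm* of the optical depth. A fit that assumes exponential attenuation then underestimates the transport coefficient, by factors of at least 2.5–4.9 in our finite-energy examples and by more than 10 in a high-energy example. With the vacuum pick-up rate, $R_{AA}$ instead saturates at a floor fixed by the fragmentation function and the energy lost across the medium.

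## 1 Introduction

Kopeliovich, Nemchik, Potashnikova and Schmidt [1] attributed the suppression of high-$p_T$ $B$ and $D$ mesons to delayed color neutralization. The medium destroys the colorless $Q\bar q$ dipoles, and the heavy quark loses momentum until it forms one that escapes. Their cross section multiplies the fragmentation function by a survival factor. It therefore discards a quark whose first dipole is broken.

A later version [2] (see also [3]) restored the normalization by assuming instantaneous recreation and exponential attenuation with a prescribed mean dipole size. It gave $\hat q_0=0.20$–$0.25\ \mathrm{GeV^2/fm}$ for $B$ mesons and $0.45$–$0.55\ \mathrm{GeV^2/fm}$ for $D$ mesons, against about $2\ \mathrm{GeV^2/fm}$ for light hadrons [4]. The difference was interpreted as a flavor dependence of $\hat q$.

In that treatment, as in the rate equations of [5], the breakup rate does not depend on when the dipole was created. Multiple color exchanges of a single frozen dipole were summed in [6], without recreation. Transport models with hadronization at the phase boundary [7] describe a different mechanism and are not considered here.

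We combine recreation with the quantum evolution of each dipole. A dipole that has survived for some distance has become small, whereas a newly created one is large. This memory changes both where the meson is produced and what $R_{AA}$ measures.

## 2 The sequence of breakups and recreations

Consider one trajectory, with medium present at $l_0<l<L$. All inequalities for the yield below are preserved by averaging over trajectories. The scenario has three ingredients, of which the first two are those of [1].

(i) The heavy quark retains a decreasing fraction $z(l)$ of its initial light-cone momentum, whether it is free or bound. A dipole created at $l$ keeps the fraction $z(l)$.

(ii) Each dipole starts in a Gaussian state with $\langle r^2\rangle=r_B^2$ and is destroyed by its first inelastic collision. Until then it evolves according to [8]

$$
i\partial_l\Psi=\Big[-\frac{\Delta_r}{2\mu}+V(r)-\frac{i}{4}\hat q(l)\,r^2\Big]\Psi,\qquad \mu=x(1-x)p_T. \tag{1}
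$$

Here $V$ is real and $x$ is the momentum fraction of the antiquark.

(iii) A free heavy quark picks up an antiquark at a rate $h(l)$.

In vacuum, the probability of neutralization before $l$ is $W(l)=\int_{z(l)}^1D(z)\,dz$, where $D$ is the normalized fragmentation function. This fixes the *vacuum rate*

$$
h_0=\frac{W'}{1-W}. \tag{2}
$$

We use $h=h_0$ outside the medium and leave $h$ arbitrary inside. Two choices are of special interest: *fast recreation*, $h\to\infty$, assumed in [2], and $h=h_0$, which treats a released quark like one that was never bound.

Define the mean-size breakup rate and the optical depths,

$$
\gamma=\tfrac12\hat q\,r_B^2,\qquad \tau(l_1,l_2)=\int_{l_1}^{l_2}\gamma\,dl,\qquad T=\tau(l_0,L). \tag{3}
$$

A dipole created at $l_1$ survives to $l$ with probability $S(l_1,l)=\|\Psi(l)\|^2$. Its breakup rate is $\lambda(l_1,l)=-\partial_l\ln S$, as in the quantum-jump description of optics [9]. We use the norm because excited colorless states also end up as heavy mesons. The Glauber and frozen-size formulas of [1] are limits of this norm.

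Let $f(l)$ be the probability that the quark is free. A bound quark belongs to a dipole that was created at a unique earlier point and has survived since. Hence

$$
1-f(l)=\int_0^l dl_1\,h(l_1)f(l_1)\,S(l_1,l). \tag{4}
$$

This Volterra equation sums all histories. The last creation point is distributed as

$$
\frac{dW_{AA}}{dl}=h(l)f(l)\,S(l,\infty). \tag{5}
$$

Beyond $L$ we have $f\propto1-W\to0$. Equation (4) then shows that (5) integrates to one, so no heavy quark is lost.

With the weight $w(l)=z(l)^{n-1}$, define

$$
R=\frac1M\int w\,dW_{AA},\qquad M=\int_0^1D(z)z^{n-1}dz. \tag{6}
$$

For a quark spectrum $\propto p^{-n}$ this is $R_{AA}$, in the usual approximation that the distribution of $z$ varies slowly with the initial momentum.

Both earlier formulas follow from (4).

- Differentiation gives $f'=-hf+(\text{breakup flux})$. Dropping the flux, with $h=h_0$, gives $f=1-W$ and $dW_{AA}=S\,dW$. This is the formula of [1].
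- For $h\to\infty$, the creation density $u=hf$ obeys $1=S(l_0,l)+\int_{l_0}^l u(l_1)S(l_1,l)\,dl_1$. Setting $S=e^{-\tau}$ gives $u=\gamma$. This is the formula of [2] for a dipole that has reached the mesonic size. We call it the *exponential law*.

## 3 Survival of one dipole

### 3.1 Oscillator potential

Take $V=\mu\omega^2r^2/2$ with $\omega=1/(\mu r_B^2)$, so that the initial Gaussian is the ground state. The frequency $\omega$ refers to the medium frame and vanishes at high energy. As usual for quadratic potentials [10], equation (1) is solved by

$$
\Psi=\frac{\exp\!\big(i\mu r^2\varphi'/2\varphi\big)}{\sqrt{\pi r_B^2}\;\varphi},\qquad \varphi''+(\omega^2-i\gamma\omega)\varphi=0, \tag{7}
$$

with $\varphi(l_1)=1$ and $\varphi'(l_1)=i\omega$. Integration over $\vec r$ gives

$$
Z\equiv 1/S=\mathrm{Im}(\varphi^*\varphi')/\omega .
$$

Introduce $P=|\varphi|^2$ and $N=\frac12(|\varphi|^2+|\varphi'|^2/\omega^2)$. Equation (7) implies

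$$
Z'=\gamma P,\qquad N'=\gamma Z,\qquad P''=4\omega^2(N-P), \tag{8}
$$

with $Z=N=P=1$ and $P'=0$ at $l_1$. Integrating, we obtain a closed system with nonnegative kernels, valid for any density profile:

$$
Z(l)=1+\int_{l_1}^l\gamma P\,dl',\qquad
P(l)=1+2\int_{l_1}^l\gamma Z\,\sin^2[\omega(l-l')]\,dl'. \tag{9}
$$

Since $P\ge1$, we have $Z\ge1+\tau$. Since $Z\le N$ by the arithmetic-geometric mean inequality, $N'\le\gamma N$ and $Z\le e^\tau$. Thus

$$
e^{-\tau}\le S\le\frac1{1+\tau}. \tag{10}
$$

Both bounds are sharp. For $\omega\to\infty$ the factor $\sin^2$ averages to $1/2$, and $Z=e^\tau$. For $\omega\to0$ one has $P=1$, the familiar power-law attenuation of a frozen dipole [11].

Equation (9) also controls the approach to the frozen limit. Let $d$ be the path length and $P_m$ the maximum of $P$ along it. Then $Z\le(1+\tau)P_m$, and $P_m\le1+\omega^2d^2(2\tau+\tau^2)P_m$. Therefore

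$$
S\ge\frac{1-\omega^2d^2(1+\tau)^2}{1+\tau}. \tag{11}
$$

To compare sequences of dipoles we need a bound on the breakup *rate*. Write $\varphi=a+b$ and $\varphi'=i\omega(a-b)$. Then $Z=|a|^2-|b|^2$ and

$$
a'=i\omega a+\tfrac\gamma2(a+b),\qquad b'=-i\omega b-\tfrac\gamma2(a+b),
$$

with $a=1$, $b=0$ initially. Let $c$ be the cosine of the relative phase of $a$ and $b$. Almost everywhere,

$$
(|a|\mp|b|)'=\tfrac\gamma2\,(1\pm c)\,(|a|\pm|b|).
$$

The ratio $\sigma=(|a|+|b|)/(|a|-|b|)$ therefore obeys

$$
\sigma'=\tfrac\gamma2\big[(1-c)-(1+c)\sigma^2\big]\le\gamma,
$$

so $\sigma\le1+\tau$. Since $P\ge(|a|-|b|)^2$,

$$
\lambda(l_1,l)=\frac{\gamma P}{Z}\ge\frac{\gamma}{\sigma}\ge\frac{\gamma(l)}{1+\tau(l_1,l)}. \tag{12}
$$

At any energy, a dipole breaks up at least as fast as a frozen dipole of the same age.

For constant $\gamma$, equation (8) reduces to $Z''''+4\omega^2Z''=4\gamma^2\omega^2Z$, with $Z=1$, $Z'=\gamma$ and $Z''=Z'''=0$ at $d=0$. Its solution is

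$$
\frac1{S(d)}=\frac{\alpha^2\cosh2\beta d+\beta^2\cos2\alpha d+(\alpha^3\sinh2\beta d+\beta^3\sin2\alpha d)/\omega}{\alpha^2+\beta^2}, \tag{13}
$$

where $\alpha,\beta>0$ satisfy $\alpha^2-\beta^2=\omega^2$ and $2\alpha\beta=\gamma\omega$.

### 3.2 Other potentials

A weaker bound covers the Cornell-type potential used in [1]. Set $r_B=1$ and suppose that, for some constant $C$ and some $0<\nu\le1$,

$$
\mathcal H\equiv-\Delta+2\mu V+C\ge-\nu\Delta .
$$

For a Coulomb plus linear potential this holds for every $\nu<1$.

Let $K=\langle\Psi|\mathcal H|\Psi\rangle$, with initial value $K_0$. Integration by parts gives $S=-\mathrm{Re}\langle\Psi|\vec r\cdot\nabla\Psi\rangle$. It follows that

$$
S\le\|r\Psi\|\,\|\nabla\Psi\|,\qquad \sum_i\|\nabla(r_i\Psi)\|^2=\|r\nabla\Psi\|^2\ge S.
$$

Using $\frac12\{r^2,\mathcal H\}=\sum_ir_i\mathcal Hr_i-2$, we find from (1)

$$
K'\le(2-\nu)\gamma S,\qquad S'=-\gamma\|r\Psi\|^2\le-\nu\gamma S^2/K.
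$$

Together these give $K\le K_0S^{-(2-\nu)/\nu}$, and then $(S^{-2/\nu})'\ge2\gamma/K_0$. Hence, for any profile,

$$
S\le(1+2\tau/K_0)^{-\nu/2}. \tag{14}
$$

The bound is independent of energy, because $\mu V$ is boost invariant.

## 4 Where is the detected meson created?

### 4.1 The frozen limit gives the weakest suppression

Consider two processes with the same $z(l)$, the second marked by a tilde. Suppose that $h\le\tilde h$, and that $\lambda(l_1,l)\ge\tilde\lambda(\tilde l_1,l)$ whenever $\tilde l_1\le l_1$. We compare them by coupling their rates, a method known from renewal theory [12].

Take two independent Poisson sets of unit density in the half-plane $(l,y>0)$, shared by both processes. A free quark is neutralized at a point of the first set if $y$ is below its pick-up rate. A dipole is broken at a point of the second set if $y$ is below its breakup rate.

We claim that *whenever the first quark is bound, the second is bound in a dipole at least as old*. This holds at $l=0$, and only two kinds of event could violate it.

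- The first quark is neutralized. The same point then neutralizes the second quark, unless it is already bound.
- The second dipole is broken. The first dipole, if present, is no older, so its rate is no smaller and it breaks at the same point.

This proves the claim. The argument also applies to fast recreation, where each breakup is immediately followed by a pick-up.

The last creation thus occurs no earlier in the first process, and $R\le\tilde R$. If both processes have fast recreation, every breakup in the second is also a breakup in the first, so $u\ge\tilde u$.

By (12), the oscillator dipole at any energy and the frozen dipole satisfy the hypothesis. Therefore

$$
R\le R_{\rm fr}\qquad\text{for every energy, density profile and pick-up rate.} \tag{15}
$$

The exponential law, $\lambda=\gamma$, obeys the same inequality.

### 4.2 Exact solution at high energy

Let $\eta=h/\gamma$ be constant in the medium. Any profile $\gamma(l)$ is allowed, and by Section 4.1 the result bounds $R$ for every pick-up rate with $h\le\eta\gamma$. With $t=\tau(l_0,l)$ and $W_0=W(l_0)$, equation (4) becomes

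$$
1-f(t)=\frac{W_0}{1+t}+\eta\int_0^t\frac{f(t')\,dt'}{1+t-t'}. \tag{16}
$$

Its Laplace transform is

$$
\hat f=\frac{1/s-W_0\hat S}{1+\eta\hat S},\qquad \hat S(s)=\int_0^\infty\frac{e^{-y}dy}{s+y}.
$$

The denominator has no zeros in the plane cut along $s<0$, because $\hat S>0$ for $s>0$ and $\mathrm{Im}\,\hat S\ne0$ off the real axis. Moreover, $s\hat f\to0$ at the origin and $\hat f=O(1/|s|)$ at infinity. We can therefore wrap the inversion contour around the cut, where $\hat S(-y\pm i0)=-e^{-y}[\mathrm{Ei}(y)\pm i\pi]$. The result is

$$
f(t)=\int_0^\infty dy\;e^{-yt}\,\frac{(\eta/y-W_0)\,e^{y}}{[e^y-\eta\,\mathrm{Ei}(y)]^2+\pi^2\eta^2}. \tag{17}
$$

For fast recreation, the creation density per unit optical depth, $v=u/\gamma$, has the transform $1/(s\hat S)-1$. The same inversion gives

$$
v(t)=\int_0^\infty\frac{dy}{y}\,\frac{e^{y(1-t)}}{\mathrm{Ei}^2(y)+\pi^2}=\int_0^\infty d\zeta\,e^{-\zeta}\,G(\zeta/t), \tag{18}
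$$

where $G(y)=\frac12+\frac1\pi\arctan[\mathrm{Ei}(y)/\pi]$.

The function $v$ is positive and decreasing. Since $G(y)\simeq1/|\ln y|$ at small $y$, we have $v(t)\ln t\to1$. Indeed, dominated convergence applies for $\zeta<\sqrt t$, and the rest of the integral is below $e^{-\sqrt t}$.

Let $X$ be the optical depth between the last creation point and the exit. Its distribution is

$$
\frac{dW_{AA}}{dX}=\frac{v(T-X)}{1+X},\qquad 0<X<T, \tag{19}
$$

together with a weight $1/(1+T)$ at $X=T$ for dipoles that are never broken. Integrating up to $X=T^\kappa$ gives

$$
\mathrm{Prob}(X\le T^\kappa)\to\kappa,\qquad 0<\kappa<1,\quad T\to\infty. \tag{20}
$$

Thus $\ln X$ is uniformly distributed, whereas the exponential law confines production to $X\sim1$. Equation (20) is an instance of Erickson's limit law for waiting times of infinite mean [13]. The mechanism resembles subrecoil laser cooling [14], with point-like dipoles playing the role of dark states.

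There is also a bound at finite $T$. Multiplying (19) by $1+X$ and integrating gives $\langle X\rangle=\int_0^Tv\,dt$. The normalization reads

$$
\frac{T}{1+T}=\int_0^T\frac{v(T-X)}{1+X}\,dX .
$$

The factor $v(T-X)$ increases with $X$, while $1/(1+X)$ decreases. By Chebyshev's integral inequality, the right side is at most $\langle X\rangle\ln(1+T)/T$. Hence

$$
\frac{\langle X\rangle}{T}\ge\frac{T}{(1+T)\ln(1+T)}. \tag{21}
$$

### 4.3 Finite energy

The effect persists for fast recreation at finite energy. Combining $u\ge\gamma v$ with (11), we obtain for any profile

$$
\frac{dW_{AA}}{dX}\ge v(T-X)\,\frac{1-\omega^2d^2(1+X)^2}{1+X},\qquad d=L-l. \tag{22}
$$

Suppose that $\gamma\ge\gamma_-$ on the final part of the path, so that $d\le X/\gamma_-$, and let $\omega$ be the largest frequency there. The numerator in (22) is at least $3/4$ for $X<X_c=\sqrt{\gamma_-/2\omega}-1$. For large $\hat q$ this range lies within that final part, and

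$$
\langle X\rangle\ge\tfrac34\,v(T)\,[X_c-\ln(1+X_c)].
$$

At fixed energy, $\langle X\rangle$ therefore grows at least as $\sqrt{\hat q}/\ln\hat q$. The exponential law always gives $\langle X\rangle<1$.

In a thick medium with constant $\gamma$ and $\omega$, the distribution is known completely. For a renewal process with continuous waiting times of finite mean, the age distribution tends to the normalized survival function [15]. The depth of the last creation therefore has the density

$$
\frac{dW_{AA}}{dd}=\frac{S(d)}{\int_0^\infty S(d')\,dd'}, \tag{23}
$$

with $S$ given by (13).

To bound its mean $\bar d$, put

$$
k=\sqrt{2\gamma\omega}=\sqrt{\hat q/\mu},\qquad \rho=\gamma/k.
$$

Replacing $\sin^2$ in (9) by its squared argument can only increase $Z$. The resulting majorant obeys $Z_+''''=k^4Z_+$, so

$$
Z\le1+\gamma d+E(d),\qquad E=\sum_{j\ge1}(kd)^{4j}\Big[\frac1{(4j)!}+\frac{\gamma d}{(4j+1)!}\Big].
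$$

Consequently $S\ge1/(1+\gamma d)-E/(\gamma d)^2$. The mean $\bar d$ is at least the mean restricted to $d<3/k$. On that interval, (10) and the last inequality give

$$
\gamma\int S\,dd\le\ln(1+3\rho),\qquad
\gamma^2\int d\,S\,dd\ge3\rho-\ln(1+3\rho)-\int\frac{E}{d}\,dd .
$$

The last integral is a rapidly convergent series,

$$
(0.8438+0.0203+\dots)+\rho\,(0.4050+0.0060+\dots)<0.87+0.42\rho .
$$

We arrive at

$$
\gamma\bar d\ge\frac{2.58\,\rho-0.87}{\ln(1+3\rho)}-1, \tag{24}
$$

to be compared with $\gamma\bar d=1$ for the exponential law.

## 5 Results

The numbers below are direct substitutions into the formulas above, not fits to data. Following [1], we take $r_B^2=\frac83\times0.378\ \mathrm{fm}^2$ and $x=0.05$.

### 5.1 Fast recreation: bias in the transport coefficient

Denote by $\hat q_{\exp}$ the value for which the exponential law reproduces the exact $R$.

**High energy.** Let $w$ be linear in the optical depth. Equal $R$ then means equal $\langle X\rangle/T$. The exponential law gives $\langle X\rangle/T<1/T_{\exp}$, so (21) implies

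$$
T_{\exp}<\Big(1+\frac1T\Big)\ln(1+T). \tag{25}
$$

The fitted opacity is at most about the logarithm of the true one.

For example, take $\hat q=\hat q_0l_0/l$ with $l_0=1$ fm, $L=5$ fm and the light-hadron value $\hat q_0=2\ \mathrm{GeV^2/fm}$. Then $T=41.7$ and $T_{\exp}<3.85$. The exponential law would return $\hat q_0<0.19\ \mathrm{GeV^2/fm}$.

**Finite energy.** In the thick uniform medium, let $w\propto e^{\theta d}$ with $0<\theta<2\beta$. The exponential law gives $\langle e^{\theta d}\rangle=(1-\theta/\gamma_{\exp})^{-1}$. For the exact distribution (23), Jensen's inequality gives $\langle e^{\theta d}\rangle\ge e^{\theta\bar d}$. Equating the two averages yields

$$
\frac{\hat q}{\hat q_{\exp}}\ge\frac{\gamma}{\theta}\big(1-e^{-\theta\bar d}\big). \tag{26}
$$

We take $\theta=0.2\ \mathrm{fm}^{-1}$, which corresponds to $n=5$ and a momentum loss of 5% per fm. Equations (24) and (26) give:

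| $\hat q$ (GeV²/fm) | $p_T$ (GeV) | $\rho$ | lower bound on $\gamma\bar d$ | lower bound on $\hat q/\hat q_{\exp}$ |
|---|---|---|---|---|
| 0.5 | 20 | 3.96 | 2.6 | 2.5 |
| 1 | 20 | 5.60 | 3.7 | 3.6 |
| 1 | 40 | 7.93 | 5.0 | 4.9 |

The bias has the same sign as the discrepancy between heavy and light flavors found in [2], and a comparable size. That analysis also includes the full geometry and an initial growth of the dipole size, which these examples do not. Our result does not prove that $\hat q$ is universal, nor does it explain the difference between the $B$ and $D$ values. It shows that small values fitted with the exponential law cannot by themselves establish a flavor dependence.

### 5.2 Vacuum pick-up rate: saturation of the suppression

A quark that leaves the medium free fragments according to $D(z)$ restricted to $z<z_L=z(L)$. Its mean weight is

$$
\bar w=\frac{\int_0^{z_L}D(z)z^{n-1}dz}{\int_0^{z_L}D(z)\,dz}.
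$$

Eliminating $f(L)$ with (4), we obtain the exact relation

$$
R=R_{\min}+\frac1M\int_0^Ldl\;h\,f\,S(l,L)\,[w(l)-\bar w],\qquad R_{\min}=\frac{\bar w}{M}. \tag{27}
$$

The integrand is nonnegative. Hence $R\ge R_{\min}$ for any potential, density and pick-up rate.

Now use (10), together with $hf=W'$ before the medium appears and $f\le1$ inside it. With $z_0=z(l_0)$,

$$
0\le R-R_{\min}\le\frac1M\left[\frac{\int_{z_0}^1D(z)\,(z^{n-1}-\bar w)\,dz}{1+T}+\int_{l_0}^L\frac{h\,(w-\bar w)}{1+\tau(l,L)}\,dl\right]. \tag{28}
$$

For $h=h_0$ and fixed $z(l)$, the right side vanishes as $\hat q_0\to\infty$, by dominated convergence. Equation (14) gives the same conclusion for the Cornell potential. Thus $R\to R_{\min}$. The no-recreation term of [1] tends instead to the smaller value $R_{\min}\int_0^{z_L}D\,dz$.

As an illustration, take $D=30z^4(1-z)$, a form of the type introduced in [16], and $n=5$. Then $M=1/3$ and

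$$
R_{\min}=z_L^4\,\frac{10-9z_L}{6-5z_L}. \tag{29}
$$

Use the expanding medium of Section 5.1, and let $z$ fall linearly in $\ln l$ from $z_0=0.8$ to $z_L=0.7$. Then $R_{\min}=0.355$ and $h_0/\gamma\le0.515/T$. The two terms in (28) are below $0.012$ and $0.041$, and both decrease with $T$. For the oscillator potential, at every energy and every $\hat q_0\ge2\ \mathrm{GeV^2/fm}$,

$$
0.355\le R\le0.41. \tag{30}
$$

Applying (10) in the same way to the no-recreation term gives

$$
R^{(0)}\le0.150+0.015+0.028<0.20 .
$$

The three contributions come from first creation after, before and inside the medium. This term retains less than 46% of the heavy quarks and gives only about half of the full yield, or less.

## 6 Summary

- Equations (4) and (5) sum all breakups and recreations, with quantum evolution of every dipole and conservation of heavy flavor. The formulas of [1] and [2] are their no-recreation and memoryless limits.

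- For an oscillator potential, the survival probability lies between the Glauber and frozen values for every density profile. The frozen process is solved exactly by (17) and (18), and it bounds $R_{AA}$ from above at all energies.

- With fast recreation, the detected meson is typically created many mean free paths below the surface. Exponential attenuation underestimates $\hat q$ by the amounts bounded in (25) and (26).

- With the vacuum pick-up rate, $R_{AA}$ approaches the floor in (27), with the explicit error bound (28). In this regime it depends on $\hat q$ mainly through the energy loss $z(l)$.

- The results hold within assumptions (i)–(iii). We have omitted fluctuations of the energy loss and the $1/N_c^2$ return of a broken pair to the color singlet [6]. A new extraction of $\hat q_0$ from data, based on (4) and (9) with realistic geometry, remains to be done.
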